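# Large vertex-transitive graphs with an excluded minor are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for each $k$, all but finitely many connected vertex-transitive graphs with no $K_k$ minor have a hamiltonian cycle. The same is true of the connected vertex-transitive graphs whose diameter is at least a fixed fraction of their order.

## 1. Introduction

Hamiltonian cycles in symmetric graphs are usually obtained by lifting them from a simpler quotient. For Cayley graphs, passing to the abelianization gives the following results.

**Theorem 1.1** (Keating–Witte [11], extending work of Marušič and Durnberger; Morris [18]). *If the commutator subgroup of a finite group $G$ is cyclic of prime-power order, or has order $2p$ with $p$ an odd prime, then every connected Cayley graph on $G$ has a hamiltonian cycle.*

These are special cases of a much broader conjecture (see [4], where the opposite is conjectured).

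**Conjecture 1.2** (Thomassen). *Only finitely many finite, connected, vertex-transitive graphs are not hamiltonian.*

The main tool behind Theorem 1.1, the Factor Group Lemma, lifts cycles through a *cyclic* group. We give a method that puts no condition on the fibres, provided that the quotient is long. It proves Conjecture 1.2 for two classes of graphs whose definitions do not involve the structure of any group.

**Theorem 1.3.** *For each $k$, all but finitely many finite, connected, vertex-transitive graphs with no $K_k$ minor have a hamiltonian cycle.*

**Theorem 1.4.** *For each $\epsilon>0$, all but finitely many finite, connected, vertex-transitive graphs $X$ of diameter at least $\epsilon|V(X)|$ have a hamiltonian cycle.*

Thus the conjecture holds in every proper minor-closed class, including the graphs of bounded treewidth and the graphs of bounded genus. We do not estimate the number of exceptions. The proofs depend on the classification of finite simple groups, through Theorem 2.3.

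The reduction of Theorem 1.3 to toroidal and "ring-like" graphs follows the limit method of Babai [3, 4], and uses a theorem of DeVos and Mohar [8]. The new work is the ring-like case, in which the fibres can carry any finite group. For other recent progress, see [6] (moderately dense Cayley graphs), [13] (cycles of linear length), and [15] (graphs of prime-power order).

Here is an outline of the paper.

- §2. Some known results
- §3. Assumptions, diagrams, and connected sums
- §4. Cases with unique lines or several stacks
- §5. Cases with a single stack
- §6. Proofs of the main theorems

## 2. Some known results

**Definition 2.1.** A finite graph is *$(s,t)$-ring-like* if its vertices are partitioned into blocks $B_i$ ($i\in\mathbb Z_m$) of size $s$, such that every automorphism permutes the blocks by a map $i\mapsto \pm i+c$, and adjacent vertices lie in blocks whose subscripts differ by at most $t$.

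**Theorem 2.2** (DeVos–Mohar [8]). *Let $X$ be a finite, connected, vertex-transitive graph. Let $A$ be a connected set of at most half of its vertices, with exactly $k$ neighbours outside $A$. If $\operatorname{diam}X\ge31(k+1)^2$ and $|A|>2k^3+k^2$, then $X$ is $(s,t)$-ring-like, with $st\le k/2$.*

**Theorem 2.3** (Jordan; Jones [10]). *A finite primitive permutation group contains the alternating group if it contains a cycle of length $2$ or $3$, or a nontrivial cycle that fixes at least $3$ points.*

**Theorem 2.4** (McCuaig [17]). *Every strongly $2$-connected digraph has a directed cycle of even length, except for one digraph on $7$ vertices. The exception is obtained by contracting a perfect matching of the Heawood graph.*

**Lemma 2.5** (cf. [12, Lem. 5.5.26]). *In a finite, connected, triangle-free, vertex-transitive graph of valence $r\ge3$, every edge cut of size $r$ isolates a vertex.*

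The last two results are needed only in §6.

**Theorem 2.6.** *Let $Y$ be an infinite, connected, locally finite, vertex-transitive graph.*

1. *$Y$ has one, two, or infinitely many ends. In the last case it is nonamenable* [20].
2. *If $Y$ has one end and is not planar, then it has every finite complete graph as a minor* [22].
3. *If $Y$ has one end and is planar, then it is the graph of an Archimedean tiling of the Euclidean or hyperbolic plane, and its automorphisms are induced by isometries* [5].

**Theorem 2.7.**

1. *Every quotient of the hexagonal tiling by a lattice of translations is hamiltonian, if it is a simple graph* [25, 2].
2. *Every $5$-connected toroidal graph is hamiltonian* [21].
3. *The connectivity of a finite, connected, vertex-transitive graph with no $K_4$ subgraph equals its valence* [14].

## 3. Assumptions, diagrams, and connected sums

**Assumptions 3.1.** Throughout §§3–5:

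- $Y$ is an infinite, connected, locally finite graph.
- $h\colon V(Y)\to\mathbb R$ is a *height* function, and each bounded interval contains the heights of only finitely many vertices.
- $G$ is a vertex-transitive group of automorphisms of $Y$. Each $g\in G$ satisfies $h(gv)=\pm h(v)+c_g$, and $G^+$ is the subgroup on which the sign is $+$.
- $\zeta\in G^+$, with $c_\zeta>0$, and the normalizer of $\langle\zeta\rangle$ in $G$ is vertex-transitive.
- $X=Y/\langle\zeta\rangle$.

These three sections prove the following.

**Proposition 3.2.** *For fixed $Y$, $h$, and $G$, the graph $X$ is hamiltonian whenever $c_\zeta$ is sufficiently large.*

### 3.1. Lines

The group $G^+$ has either one or two orbits on the vertices. If there are two, we call them *black* and *white*. A *cell* consists of all vertices that have a given height and lie in a given $G^+$-orbit. The cells are the orbits of the height-preserving subgroup of $G$, and they all have the same size. Hence the edges of a $G$-orbit that lie within a cell, or between two cells, form a regular graph.

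We choose certain edges, called *rails*, as follows.

**(A)** Suppose some edge joins vertices of different heights in the same $G^+$-orbit. Let $\delta$ be the largest height difference along such an edge. The rails are the edges within $G^+$-orbits that attain it.

**(B)** Otherwise, there are two orbits. The *slope* of a black–white edge is the height of its white end minus the height of its black end. At least two slopes occur, because $h$ is unbounded. After adding a constant to the white heights (which preserves Assumptions 3.1), the extreme slopes are $\pm\delta$, with $\delta>0$. The rails are the edges of slope $\pm\delta$.

In either situation, rails join each cell to exactly one cell above it and one below it, so the cells are arranged in finitely many *columns*. The rails between two consecutive cells form a regular bipartite graph, called a *level*. In (A), all levels are equivalent under $G$. In (B), two types of level alternate. A *stack* is a component of the graph formed by all the rails.

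**Notation 3.3.** Choose $\tau\in G^+$ with $c_\tau>0$, and choose a perfect matching in each level, $\tau$-invariantly. The union $F$ of these matchings consists of finitely many two-way infinite paths, called *lines*. Let $\Omega$ be the set of lines, and let $n=|\Omega|$. After replacing $\tau$ with a power, we may assume that $\tau$ fixes every line.

Each level $R$ determines a regular digraph $\vec R$ on the lines that pass through it. There is an arc $x\to y$ when an edge of $R\smallsetminus F$ joins the lower vertex of $x$ to the upper vertex of $y$. Switching the matching along a directed cycle of $\vec R$ permutes the lines cyclically. Let $\Gamma\le \operatorname{Sym}(\Omega)$ be generated by all of these cycles, from all levels. The orbits of $\Gamma$ correspond to the stacks.

When $c_\zeta$ is large, a long stretch of $F$ embeds in $X$. Extend it by choosing perfect matchings in the remaining levels of $X$. In the resulting $2$-factor, the path that leaves the top of the stretch on line $x$ next enters the bottom on some line $\gamma(x)$. We call the permutation $\gamma$ the *closure*.

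### 3.2. Diagrams

We record modifications of $F$ by Brauer diagrams [7].

**Definition 3.4.** A *diagram* is a pairing of the $2n$ points of $\Omega\times\{\text{bottom},\text{top}\}$, together with some number of closed loops. The product $PQ$ is formed by placing $Q$ above $P$. Permutations are diagrams, and we compose maps from left to right.

Let $c(P)$ be the number of cycles formed when each top point of $P$ is joined to the bottom point with the same name. We call the place where this is done the *junction*.

A diagram is *realizable* if it is the connection pattern of a $2$-factor of $Y$ that differs from $F$ in only finitely many edges.

By translating modifications with $\tau$, we see that products of realizable diagrams are realizable. In particular, every element of $\Gamma$ is realizable. There are only finitely many loop-free diagrams, so one stretch of $F$ is long enough to realize any of them that is realizable. Therefore:

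> *It suffices to find a realizable diagram $P$ with $c(P\gamma)=1$.*

For example, we are done if $\Gamma=\operatorname{Sym}(\Omega)$.

**Definition 3.5.** Let $e$ and $f$ be $2$-subsets of $\Omega$, and let $\varphi\colon\Omega\smallsetminus e\to\Omega\smallsetminus f$ be a bijection. The *flight* $[e,\varphi,f]$ is the loop-free diagram that joins the two bottom points of $e$, joins the two top points of $f$, and joins every other bottom point $x$ to the top point $\varphi(x)$. We call $e$ its *cap* and $f$ its *cup*. Let $U_e=[e,\mathrm{id},e]$.

Inserting $U_e$ is the connected sum used in [18]. If the two lines of $e$ lie on different cycles, it merges those cycles. If they lie on one cycle, and are traversed in the same direction, it leaves a single cycle. The $4$-cycle needed to realize $U_e$ is usually absent from $Y$. Instead, we will realize products $U_eU_f$.

The pairs $e=\{x,y\}$ and $f=\{y,z\}$ are *adjacent* if $x\ne z$. The *slide* $\sigma_{ef}\colon\Omega\smallsetminus e\to\Omega\smallsetminus f$ sends $z$ to $x$ and fixes all other points. We have
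$$[d,\varphi,e]\,[f,\psi,g]=[d,\varphi\,\sigma_{ef}\,\psi,g]. \tag{3.1}$$

**Definition 3.6.** A finite multiset of flights is *balanced* if each pair $e$ occurs equally often, say $\mu(e)$ times, as a cap and as a cup. It *supports* a graph $T$ on $\Omega$ if, in addition:

- the edges of $T$ are the pairs with $\mu(e)>0$, and
- at each vertex, either there are exactly two edges and they have equal weight $\mu$, or each edge has less than half of the total weight at that vertex.

**Lemma 3.7.** *If $T$ is supported by realizable flights, then $U_eU_d$ is realizable for all adjacent edges $e$ and $d$ of $T$.*

*Proof.* At each vertex, there is a symmetric matrix, indexed by the incident edges, with zero diagonal, positive entries elsewhere, and row sums $\mu(e)$. (For three or more edges, first give every off-diagonal entry a small positive value. Then lay the remaining weights around a circle as consecutive arcs, and pair antipodal points.) Adding these matrices and dividing by $2$ gives positive symmetric weights $\pi(d,e)$ on adjacent edges, with $\sum_d\pi(d,e)=\mu(e)$.

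Form a digraph whose vertices are the edges of $T$. For each given flight $[e,\varphi,f]$, and each $d$ adjacent to $e$, draw an arc $d\to f$ with label $\sigma_{de}\varphi$ and weight $\pi(d,e)/\mu(e)$. The total weights entering and leaving $d$ are both $\mu(d)$, so every arc is on a directed cycle. Going repeatedly around that cycle shows that the inverse of the arc's label is the label of a directed walk.

Now take $E=[e,\varphi,f]$, and a directed walk from $f$ to $d$ with label $(\sigma_{de}\varphi)^{-1}$. Multiply $E$ by the flights along this walk. By (3.1), the product is $[e,\sigma_{ed},d]=U_eU_d$. ∎

### 3.3. A sliding puzzle

The next lemma and its proof are in the spirit of Wilson's theorem [23]. Place a domino on an edge of $T$, and distinct tokens on the other vertices. The slide $\sigma_{ef}$ moves the domino from $e$ to $f$, while one token jumps over it.

**Lemma 3.8.** *Let $T$ be $2$-connected, with minimum valence at least $3$. Let $e$ be an edge, and let $z,w\notin e$ be distinct vertices that are joined by a walk of even length. Then an odd number of slides returns the domino to $e$, interchanges the tokens on $z$ and $w$, and fixes all other tokens.*

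*Proof.* Call two tokens *friends* if, in some reachable position, they are on neighbours $y,y'$ of a vertex $v$, and the domino is on a third edge $vx$. The three slides $vx\to vy\to vy'\to vx$ then interchange these tokens. By conjugation, friends can be interchanged from any reachable position by an odd number of slides. Hence friendship is transitive.

Let $K$ be the side of $T$ that contains $z$ if $T$ is bipartite, and let $K=\Omega$ otherwise. Tokens on $K$ stay on $K$, and we call them $K$-tokens. A connected subgraph $H$ is *good* if its $K$-tokens are all friends whenever the domino is in $H$. It is enough to check this for one location of the domino. We show that $T$ is good.

If $T$ is bipartite, let $C$ be a shortest cycle through some vertex $v\notin K$. Otherwise, let $C$ be a shortest odd cycle, and let $v\in C$. Then $v$ has a neighbour $x\notin C$. A circuit of the domino around $C$ rotates the $|C|-2$ tokens of $C$ by two places. So the token on $x$ is a friend of every $K$-token on $C$, and $C$ is good.

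Suppose $H$ is good and $2$-connected, and $R=(q,r_1,\dots,r_l,p)$ is a path with distinct ends in $H$ and nonempty interior outside $H$. We show that $H\cup R$ is good. For the first such path we take $q=v$ and $r_1=x$. Since $T$ is $2$-connected, repeating this step exhausts its vertices.

The graph $H'=H+qr_1+r_lp$ is good, because $q$ and $p$ each have two neighbours in $H$. So we may assume $l\ge3$. Let $q'\ne p$ be a neighbour of $q$ in $H$. Move the domino from $q'q$ along $R$ to $r_lp$, and then back to $q'q$ inside $H'$. The tokens outside $H'$ on $R$ advance two places toward $q$, and the first of them enter $H'$. At most two tokens leave $H'$, and in the bipartite case at most one of them is a $K$-token.

Now $H'$ holds at least three tokens. In the bipartite case it holds at least two $K$-tokens, because it contains three neighbours of $v$. Thus some $K$-token stays in $H'$, and is a friend of every $K$-token that enters. Repeating the trip brings every token of $R$ into $H'$ at some time. ∎

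**Definition 3.9.** A loop-free diagram $Z$ is *alternating* (for $T$) if its $c(Z)$ cycles can be oriented so that lines adjacent in $T$ cross the junction in opposite directions.

The pairing of edges in the next proof is familiar from the theory of maximum genus [24].

**Lemma 3.10.** *Let $T$ be $2$-connected, with minimum valence at least $3$, and supported by realizable flights. Let $Z$ be a loop-free diagram. Then there is a realizable $P$ with $c(PZ)=1$, unless $Z$ is alternating and $c(Z)$ is even.*

*Proof.* We first show that $U_eU_f$ is realizable for all distinct edges $e,f$. By Lemma 3.7, we may assume they are disjoint, so $U_e$ and $U_f$ commute.

If $n=4$, then $T=K_4$, and $U_eU_f=(U_eU_g)(U_{g'}U_e)$, where $\{g,g'\}$ is another perfect matching. If $n\ge5$, then, after interchanging $e$ and $f$ if necessary, we may write $f=\{u,v\}$, where $f'=\{v,z\}$ is an edge with $z\notin e\cup f$. Then
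$$U_eU_f=[e,(u\ z),e]\cdot U_{f'}U_f.$$
By Lemma 3.8 and (3.1), the first factor is a product of an even number of diagrams $U_d$, with consecutive edges adjacent. So Lemma 3.7 shows that both factors are realizable.

Let $c=c(Z)$. Choose edges $e_1,\dots,e_{c-1}$ of $T$ that form a spanning tree on the set of cycles of $Z$. Inserting $U_{e_1}\cdots U_{e_{c-1}}$ produces a single cycle. If $c$ is odd, this product is realizable.

Suppose $c$ is even. Orient the single cycle, and consider the directions of the lines just above $U_{e_{c-1}}$. If the two lines of some edge $e$ have the same direction, then $e\ne e_{c-1}$. Appending $U_e$ leaves a single cycle, and makes the product realizable.

Otherwise, adjacent lines have opposite directions. An orientation of a connected sum induces orientations of its two summands, with the same direction on every line. Undoing the sums one at a time therefore shows that $Z$ is alternating. ∎

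### 3.4. Constructing flights

**Lemma 3.11.** *Let $\mathcal O$ be a $G$-orbit of edges that are not rails, and let $uv\in\mathcal O$. There is a balanced family of realizable flights, whose caps and cups are pairs of lines joined by $\mathcal O$, and whose caps include the pair of lines through $u$ and $v$.*

*Proof.* We divide the vertices of certain columns into a sequence of *layers*. There are three possibilities.

1. If $u$ and $v$ are in the same cell, the layers are the cells of its column.
2. Suppose $u$ and $v$ are in different columns, and either (A) holds or $uv$ has slope $0$. Then $\mathcal O$ pairs off the cells of these two columns, in order. Each pair is a layer.
3. Otherwise, (B) holds, and $uv$ has slope $d$, with $0<|d|<\delta$. A layer consists of the black cell at some height $\eta$ and the white cell at height $\eta+d$. Order the layers by $\eta$.

In each case, a line meets the layers in increasing order. (In (3), this is because $\delta\pm d>0$.)

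The edges of $\mathcal O$ in layer $i$ form a regular graph. Hence there is a fixed-point-free permutation $\beta_i$ of the lines that meet this layer, such that $x$ and $\beta_i(x)$ are joined in the layer by an edge of $\mathcal O$. Call these edges *rungs*. In (2) and (3), we take $\beta_i$ to be the involution defined by a perfect matching. We make the choices $\tau$-invariantly, with $uv$ among the rungs, and let $\beta_i$ fix the lines that miss layer $i$.

Start at any rung. Add it to $F$, and delete the two edges of $F$ that go up from its ends. This creates a cap, and two *vacant* lines. At each later layer $i$, do the following.

- If the two vacant lines are joined by a rung of this layer, add the rung and stop. This creates a cup.
- Otherwise, for each vacant line $x$ that meets the layer, add the rung from $x$ to $\beta_i(x)$, and delete the edge that goes up from the layer on $\beta_i(x)$. Now $\beta_i(x)$ is vacant instead of $x$.

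In the second situation the added rungs are disjoint, and each one transfers an ascending path from $\beta_i(x)$ to $x$. So no closed loop is formed. If the process stops, it realizes a flight.

Ignoring the instruction to stop, the vacant pair is moved by the periodic sequence of permutations $\beta_i$. This motion is reversible, and hence periodic. Also, a pair is a rung of layer $i$ before $\beta_i$ is applied if and only if it is a rung afterward. Therefore the process always stops, and, modulo $\tau$, each rung starts exactly one flight and ends exactly one. The flights from one period form the required family. ∎

**Proposition 3.12.** *Let $T$ be $2$-connected, with minimum valence at least $3$, and supported by realizable flights. Suppose $T$ contains all pairs of lines joined by some orbit $\mathcal O$ of edges that are not rails. Then $X$ is hamiltonian.*

*Proof.* By Lemma 3.10, we may assume that $\gamma$ is alternating and $c(\gamma)$ is even. Then $T$ is bipartite, and $\gamma$ preserves its sides. It suffices to find a realizable, loop-free $Q$, such that either $c(Q\gamma)$ is odd or $Q\gamma$ is not alternating. We use the layers from the preceding proof.

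In (1) and (2), two consecutive layers meet the same lines. Since $T$ is bipartite, the rungs of these layers contain perfect matchings $M$ and $M'$ of those lines. A component of $M\cup M'$ is a cycle of some even length $2j$ (possibly a double edge). On its $2j$ lines, delete the edges of $F$ between the two layers, and add its $2j$ rungs. Let $Q$ be the resulting diagram. In the alternating orientation, the successor permutation of the $2$-factor has been multiplied by a $2j$-cycle. So $c(Q\gamma)$ is odd.

In (3), construct a flight with cells in place of vertices, and columns in place of lines. Lift it to $Y$, using the entire matching in each layer that it uses, and let $Q$ be the resulting loop-free diagram.

A column is joined by rungs to one column at its black cells, and to another at its white cells. These two columns are different, because $0<|d|<\delta$. So the two vacancies travel in opposite directions around a cycle of at least three columns, without turning, until they meet. Hence some ascending path of $Q$ uses exactly one rung, and therefore passes from one side of $T$ to the other. A cycle of $Q\gamma$ then crosses the junction in the same direction on both sides of $T$. So $Q\gamma$ is not alternating. ∎

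We also need a simple observation for valence $2$.

**Lemma 3.13.** *Let $T$ be a cycle that is supported by realizable flights, and suppose $\gamma\in\operatorname{Aut}T$. If $\gamma$ is a rotation with $c(\gamma)$ odd, or is a reflection that interchanges two adjacent vertices, then $X$ is hamiltonian.*

*Proof.* Let $c=c(\gamma)$. There is a path $x_0,\dots,x_{c-1}$ in $T$ that meets each cycle of $\gamma$ once. For a reflection, we can choose it so that $x_0$ is adjacent to $\gamma(x_0)$.

Insert the diagrams $U_e$ for the edges of this path, in order. If $c$ is even, precede them by $U_{\{\gamma(x_0),x_0\}}$, which does not change the number of cycles. The result is a single cycle, and the product is realizable by Lemma 3.7. ∎

## 4. Cases with unique lines or several stacks

**Case 4.1.** *Assume every level is a perfect matching.*

*Proof.* Here $F$ is $G$-invariant. Join two lines in $T$ if an edge of $Y$ joins them. Then $T$ is connected and vertex-transitive. The closure $\gamma$ is an automorphism of $T$, and $\langle\gamma\rangle$ is normalized by a transitive group.

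If $n=1$, then $X$ is a cycle. If $n=2$, then every flight is $U_\Omega$, and either $c(\gamma)=1$ or $c(U_\Omega\gamma)=1$. So assume $n\ge3$.

For each $G$-orbit of edges of $T$, take a family from Lemma 3.11, together with its images under the finite group that $G$ induces on $\Omega$. (An element outside $G^+$ turns a flight upside down.) The union is balanced, and $\mu$ is constant on the orbit. By repeating families, we may make $\mu$ constant on all of $T$. So $T$ is supported by realizable flights. If its valence is at least $3$, then it is $2$-connected, and Proposition 3.12 applies.

We may therefore assume $T$ is a cycle. If $\gamma$ is a reflection, then it fixes no vertex, because its fixed set is invariant under a transitive group. So, by Lemma 3.13, we may assume $\gamma$ is a rotation with $c(\gamma)$ even. Then $n$ is even, and $\gamma$ rotates $T$ by an even number of steps.

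Suppose some $U_e$ is realizable. Choose the path in the proof of Lemma 3.13 to begin with $e$. Its remaining edges can be taken in adjacent pairs, so we are done.

We may now assume that no two lines are joined by rungs in two consecutive layers of type (1) or (2), for those rungs would realize some $U_e$. Take a flight $E=[e,\varphi,f]$ constructed in Lemma 3.11. Its vacancies cannot turn back. (For type (3), this was observed in Proposition 3.12.) So they travel in opposite directions around $T$ until they meet, and $\varphi$ moves every vertex outside $f$'s original position one step toward $e$; explicitly, after numbering $T$ so that $e=\{0,1\}$ and $f=\{j,j+1\}$, we have $\varphi(i)=i-1$ for $2\le i\le j$ and $\varphi(i)=i+1$ for $j+1\le i\le n-1$. It follows that $c(E)=1$, and that $\varphi$ preserves the cyclic order and interchanges the two sides of $T$.

By Lemma 3.7, we may follow $E$ by any even number of slides. Use them to move the cup to $\gamma^{-1}(f)$, and call the resulting flight $P$. Then $P\gamma=[e,\varphi',f]$, where $\varphi'$ also preserves the cyclic order and interchanges the sides. Thus $\varphi'$ differs from $\varphi$ by a rotation of the $n-2$ tokens through an even number of places. A further circuit of the cup around $T$ takes $n$ slides, and rotates the tokens by two places. So we can arrange that $P\gamma=E$. ∎

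**Case 4.2.** *Assume there is more than one stack, and Case 4.1 does not apply.*

*Proof.* Every stack contains the same number $m\ge2$ of lines. The group $\Gamma$ is a direct product of transitive groups, one for each stack. Join two lines in $T$ if they belong to different stacks that are joined by an edge of $Y$. Then $T$ is regular and $2$-connected.

Apply Lemma 3.11 to an edge between each pair of adjacent stacks, and take all $\Gamma$-conjugates of the resulting flights. The family is balanced, and $\mu$ is a positive constant on the $m^2$ edges between any two adjacent stacks. Hence $T$ is supported. Proposition 3.12 applies, unless $m=2$ and there are just two stacks.

In that situation, $T$ is a $4$-cycle, $\Gamma$ is transitive on its edges, and $\gamma$ preserves $T$. Multiply one of the flights by an element of $\Gamma$, to obtain a realizable $P$ such that the cap and cup of $P\gamma$ are disjoint. Since $n=4$, this implies $c(P\gamma)=1$. ∎

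## 5. Cases with a single stack

In this section the rails form a connected spanning subgraph, so we discard all other edges. We may assume $\Gamma\neq\operatorname{Sym}(\Omega)$. Since $\Gamma$ is transitive, it is therefore not generated by transpositions.

**Case 5.1.** *Assume that alternate levels are perfect matchings, and the other levels have valence $r\ge2$.*

*Proof.* We are in situation (B). Contract the perfect matchings, and use the word "level" only for the remaining levels. Two consecutive levels now share a set of $n$ vertices, which we call a *gap*. Each level is a vertex-transitive bipartite graph. Let its components have $\ell$ vertices on each side. Then $\ell\mid n$. Also $\ell\ge3$, since otherwise $\Gamma$ is generated by transpositions.

**Subcase 5.1.1.** *Assume $\ell=n$.*

Suppose first that the levels are hamiltonian, and fix a hamiltonian cycle in each. A path that enters a level at a given vertex can cover the whole level and leave at either neighbour of that vertex on the cycle. If we traverse successive levels in this way, the set of possible exit vertices grows at each step until it is the whole gap. So, when $X$ has at least $n$ levels, the path can be closed to a hamiltonian cycle.

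We may now assume that a level $R$ is not hamiltonian. In particular, $r\ge3$. Let $\Gamma_0\le\Gamma$ be generated by the directed cycles of the strongly connected digraph $\vec R$.

We claim that $\Gamma_0$ is primitive. Suppose there is a nontrivial block system. Every directed cycle either lies in a block or is a union of blocks. Some directed cycle $C$ does not lie in a block, so its consecutive vertices are in different blocks.

Let $x\in C$, let $x^+$ be its successor, and take an arc $x\to y$ with $y\ne x^+$. Continue along a shortest directed path to a vertex $z$ of $C$, and return to $x$ along $C$. Call the resulting directed cycle $C'$.

- If $z=x$, then $C'$ meets $C$ only in $x$. So $C'$ is neither contained in a block nor a union of blocks, which is impossible.
- If $z\ne x$, then $C'$ contains two consecutive vertices of $C$, so it is a union of blocks. Another vertex of the block of $x$ lies in $C\cap C'$, and has the same successor on both cycles. Hence $y$ and $x^+$ are in the same block. This forces $y\in C$ and $x^+\in C'$, so $y=z=x^+$, a contradiction.

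This proves the claim.

Since $R$ is not hamiltonian, $\vec R$ has a directed cycle of length at most $n/2$. By Theorem 2.3, $\Gamma_0$ contains $\operatorname{Alt}(\Omega)$.

Furthermore, $\vec R$ is strongly $2$-connected. Otherwise, there are a vertex $v$ and a nonempty proper subset $U$ of $\Omega\smallsetminus\{v\}$, such that all out-neighbours of $U$ lie in $U\cup\{v\}$. The lower vertices of $U$ and the upper vertices of $U\cup\{v\}$ then form one side of an edge cut of size $r$ in $R$. This contradicts Lemma 2.5.

The Heawood graph is hamiltonian, so Theorem 2.4 provides a directed cycle of even length. Therefore $\Gamma_0=\operatorname{Sym}(\Omega)$, contrary to our assumption.

**Subcase 5.1.2.** *Assume $\ell<n$.*

We will leave one contracted edge unused in every gap. A *state* consists of a gap, a vertex of the gap called the *hole*, and a placement of $n-1$ distinct tokens on its other vertices.

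Suppose the hole is at $b$. To make a *move* through the next level, choose a perfect matching $M$ and an edge $bw\notin M$. The edges of $M\cup\{bw\}$ form $n-1$ disjoint paths through the level. The token at $M^{-1}(w)$ goes along $M^{-1}(w),w,b,M(b)$, the other tokens follow $M$, and $w$ is the new hole. Since $r\ge2$, the hole can be moved along any edge of the level.

Any vertex of a gap is joined by an upward path to every vertex of every sufficiently high gap. Indeed, regularity implies that the size of the set of reachable vertices never decreases. If it stabilized below $n$, periodicity would give a proper component of the stack.

Fix an initial state, and consider the states that can be reached by moves and their reverses. Let $\Pi$ be the group of permutations of the tokens that arise when the hole returns to its initial vertex, up to translation by $\langle\tau\rangle$. Modulo $\tau$, every move of the hole lies on a directed cycle. As in Lemma 3.7, it follows that every element of $\Pi$ can be produced by upward moves alone.

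Call a component of a level *free*, in a given state, if it is next to the current gap and does not contain the hole. By varying the matching only on a free component, we see that $\Pi$ has a subgroup that is transitive on its $\ell$ tokens and fixes all other tokens.

**Claim.** *Suppose the tokens are coloured so that every free component is monochromatic in every reachable state. Then only one colour occurs.*

In a gap, a *piece* is a nonempty intersection of a component below and a component above. All pieces have the same size $i$, and $i\mid\ell$. We have $i\le\ell/2$, for otherwise the stack would be disconnected.

*Step 1.* Let $A$ be the lower component that contains the hole. Let $B_1,\dots,B_j$ be the upper components that meet $A$, with the hole in $B_1$. By a reverse move followed by a forward move, repeatedly, we can put the hole anywhere in $A$ without disturbing the tokens outside $A$. Hence each $B_k\smallsetminus A$ is monochromatic, say of colour $c_k$.

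Suppose $c_2\ne c_1$, and let $a$ be the number of indices $k\ne1$ with $c_k=c_1$. With the hole in $B_1$, at most $ai+i-1$ tokens of $A$ have colour $c_1$. With the hole in $B_2$, at least $ai+i$ do. This is impossible. So all the $c_k$ are equal, say to $c$.

Thus every token of $A\cup B_1$ outside the hole's piece has colour $c$. Since $\ell-i>(\ell-1)/2$, this is the majority colour in both $A$ and $B_1$. A move does not change the set of tokens in the component through which the hole passes. So $c$ is the same in all reachable states.

*Step 2.* Every token outside the hole's piece has colour $c$. By Step 1, we need only consider a token whose upper component differs from that of the hole. Choose upward paths from the token and the hole to a common vertex. While they are in different components, they can be moved along these paths independently. When they first have the same upper component, they are in different pieces. So Step 1 applies.

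*Step 3.* Suppose some token does not have colour $c$. By Step 2, it is in the hole's piece in every reachable state.

First assume $r\ge3$. Let the hole be at $b$, and this token at $x$. For any perfect matching $M$, we may move the hole to any neighbour $w\ne M(b)$ of $b$. So all such neighbours are in the piece of $M(x)$. By varying $M(b)$, we conclude that all upper neighbours of $b$ are in one piece. This holds for every $b$, so $i=\ell$, a contradiction.

Now assume $r=2$, so the hole's component is a $2\ell$-cycle. Send the hole once around this cycle by alternate forward and reverse moves. Each of these $2\ell$ moves shifts the cyclic order of the $\ell-1$ tokens, counted from the hole, by one place in the same direction. The net effect is a rotation by two places. So the token can occupy at least $(\ell-1)/2$ vertices while the hole is at one fixed vertex. Only $i-1\le\ell/2-1$ of them are in the hole's piece. This contradiction proves the Claim.

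Colouring the tokens by their orbits shows that $\Pi$ is transitive. Suppose $\Pi$ has blocks of size greater than $1$. The tokens of a free component either lie in one block or form a union of blocks. The latter is impossible, because the block size divides $n-1$, which is relatively prime to $\ell$. By the Claim, there is only one block. Thus $\Pi$ is primitive.

A free component provides a cycle in $\Pi$ of length at most $\ell$, and the degree of $\Pi$ is $n-1\ge2\ell-1$. By Theorem 2.3, $\Pi$ contains the alternating group.

Finally, since $\ell\ge3$, the digraph $\vec R$ of a level has a path $p\to q\to u$ on three distinct vertices. With the hole at $p$, take the edges of $F$ in this level, delete the one on line $q$, and add the edges that correspond to $p\to q$ and $q\to u$. This moves the hole to $u$, and acts on the tokens as a flight, with cap $\{q,u\}$ and cup $\{p,q\}$.

Multiplying on both sides by elements of $\Pi$ produces *every* flight on the $n-1$ tokens. (Parity is no obstacle, because interchanging the two points of a cap or cup does not change a flight.) Reserve a stretch of $X$ that is long enough for any of these flights, and use ordinary moves around the rest of $X$ to return the hole to its starting vertex. These moves induce some permutation of the tokens. A suitable flight closes it to a single cycle, which is a hamiltonian cycle of $X$. ∎

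**Case 5.2.** *Assume every level has valence at least $2$.*

*Proof.* Number the levels consecutively. In level $t$, choose a perfect matching that is disjoint from $F$, $\tau$-invariantly. It defines a fixed-point-free permutation $\beta_t$ of $\Omega$.

We construct a flight that starts at any level, say level $0$, and any line $x$. Put $p_0=q_0=x$, and
$$(p_{t+1},q_{t+1})=(\beta_t(q_t),\,p_t).$$
This recursion is periodic and reversible, so there is a least $m>0$ with $p_m=q_m$. For $0\le t<m$, delete the edge of $F$ on line $p_t$ in level $t$, and add the edge that corresponds to the arc $q_t\to p_{t+1}$. Every vertex still has valence $2$.

The first added edge makes a cap $\{x,\beta_0(x)\}$, and the last makes a cup $\{q_{m-1},\beta_{m-1}(q_{m-1})\}$. Each of the others transfers an ascending path from $p_{t+1}$ to $q_t$. So we have realized a flight. Modulo $\tau$, each arc $x\to\beta_t(x)$ starts one such flight and ends one, so the flights from one period are balanced.

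Take these flights for enough choices of the matchings to cover all edges outside $F$, and take all of their $\Gamma$-conjugates. Let $T$ be the graph of the caps. It is connected, $\Gamma$ acts transitively on it, and $\mu$ is constant on each $\Gamma$-orbit of edges.

**Subcase 5.2.1.** *Assume some $\Gamma$-orbit of edges of $T$ is a perfect matching.*

Then some level $R$ has an arc $x\to y$ such that $\{x,y\}$ is a block of $\Gamma$. A directed cycle through this arc preserves the block, so it has length $2$.

Suppose there is another arc $x\to y'$. A directed cycle through it moves the block, so it passes through $y$. Cutting it short with the arc $y\to x$ gives a cycle that sends $y$ to $x$ and $x$ to $y'$, which is impossible. Therefore the components of $R$ are $4$-cycles.

Since $\Gamma$ is not generated by transpositions, we are in situation (B), and exactly one type of level consists of $4$-cycles. Each of these $4$-cycles gives a transposition in $\Gamma$, so its two lines form a block. Consequently, every perfect matching of every level maps blocks to blocks.

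Identify the two vertices on each side of each of these $4$-cycles. This identification is $G$-invariant. The quotient of $Y$ satisfies Assumptions 3.1, and falls under Case 4.1 or Case 5.1. So the corresponding quotient of $X$ has a hamiltonian cycle.

Each edge of this cycle lifts to a perfect matching between two pairs of vertices. At least one edge comes from a $4$-cycle, and therefore has two such lifts. One of the two choices gives a hamiltonian cycle of $X$.

**Subcase 5.2.2.** *Assume every $\Gamma$-orbit of edges of $T$ has valence at least $2$.*

Then $T$ is supported by our flights. Suppose its valence is at least $3$, so $T$ is $2$-connected. If $\gamma$ is not alternating, Lemma 3.10 applies. Otherwise, $\gamma$ preserves the sides of $T$, whereas $\beta_0\in\Gamma$ interchanges them. So $\beta_0\gamma$ is not alternating, and Lemma 3.10 applies to it.

We may now assume $T$ is a cycle. Every directed cycle in a level is an automorphism of $T$ that moves each of its vertices to a neighbour. It is not a transposition, since that would imply $n=3$ and $\Gamma=\operatorname{Sym}(\Omega)$. So it is a one-step rotation.

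Thus every level is a single $2n$-cycle, and consecutive levels induce the same cyclic order, up to reversal, on their common cell. It follows that $\gamma\in\operatorname{Aut}T$. Since $\Gamma$ contains all rotations, we can multiply $\gamma$ by an element of $\Gamma$ to obtain either an $n$-cycle or a reflection that interchanges two adjacent vertices. Lemma 3.13 applies. ∎

This completes the proof of Proposition 3.2.

## 6. Proofs of the main theorems

**Corollary 6.1.** *For fixed $s$ and $t$, all but finitely many connected, vertex-transitive, $(s,t)$-ring-like graphs are hamiltonian.*

*Proof.* Let $X$ be such a graph, with $m>2t$ blocks. Form a cover with vertices $(v,i)$, for $i\in\mathbb Z$ and $v\in B_{i\bmod m}$. Join $(v,i)$ to $(w,j)$ if $vw$ is an edge and $|i-j|\le t$. All automorphisms of $X$ lift to this cover. Let $Y$ be a component, let $h(v,i)=i$, and let $G$ be the group of all automorphisms of $Y$ that transform $h$ as in Assumptions 3.1.

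The group $G$ is transitive. If $Y$ were finite, this would allow only two heights, but $Y$ maps onto $X$. So $Y$ is infinite. Hence $X=Y/\langle\zeta\rangle$, where $c_\zeta\ge m$, and the lifted automorphisms that preserve $Y$ form a transitive group that normalizes $\langle\zeta\rangle$.

Some $g\in G^+$ has $1\le c_g\le2t$. In situation (A), use the ends of a rail. In situation (B), use the white ends of two edges of different slopes at one black vertex. The group $\langle g\rangle$ acts freely, with at most $2st$ orbits, and edges change height by at most $t$. Therefore only finitely many pairs $(Y,h)$ arise, up to isomorphism. Proposition 3.2 applies to each of them. ∎

**Proof of Theorem 1.4.** Let $D=\operatorname{diam}X\ge\epsilon|V(X)|$, with $D$ large. Among the spheres about a fixed vertex whose radii are between $D/4$ and $D/2-1$, one has at most $5/\epsilon$ vertices. Let $A$ be the ball inside this sphere. Then $A$ is connected and large. It contains at most half of the vertices, since it is disjoint from one of its images. Theorem 2.2 shows that $X$ is ring-like with bounded parameters, so Corollary 6.1 applies. ∎

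**Lemma 6.2.** *Let $X$ be the quotient of a Euclidean Archimedean tiling by a lattice of translations whose nonzero vectors are all sufficiently long. If $X$ is vertex-transitive, then it is hamiltonian.*

*Proof.* There are eleven tilings. The four of valence at least $5$ are covered by parts (2) and (3) of Theorem 2.7. The tiling $4^4$ gives a Cayley graph on an abelian group, which is hamiltonian. The tiling $6^3$ is covered by Theorem 2.7(1). The tilings $3.6.3.6$ and $3.12.12$ give the line graph and the truncation of a quotient of $6^3$, so they inherit a hamiltonian cycle.

For each of the other three tilings, we start with a $2$-factor:

- for $3.4.6.4$, the hexagons;
- for $4.6.12$, the dodecagons;
- for $4.8.8$, all edges that are not on squares, together with two opposite edges of each square.

The squares are edge-disjoint, each has exactly two opposite edges in the $2$-factor, and their union with the $2$-factor is connected. Whenever the two edges of a square are on different cycles, replace them with the other two. This merges the cycles, and the process ends with a single cycle. ∎

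**Proof of Theorem 1.3.** Suppose $X_1,X_2,\dots$ are counterexamples whose orders tend to infinity. Graphs with no $K_k$ minor have bounded average valence, so the $X_i$ have bounded valence, and their diameters tend to infinity. After passing to a subsequence, there is an infinite, connected, vertex-transitive graph $Y$ whose ball of any given radius is isomorphic to that of $X_i$ for all large $i$. This graph has no $K_k$ minor.

Repeated use of the separator theorem [1] shows that, for each $\eta>0$, deleting at most $\eta|V(X_i)|$ vertices of $X_i$ leaves components whose size is bounded in terms of $\eta$ and $k$. For small $\eta$, one of these components has small boundary relative to its size, and it also appears in $Y$. So $Y$ is amenable. By Theorem 2.6(1), it has one or two ends.

If $Y$ has two ends, then it has arbitrarily large finite connected sets with boundedly many neighbours. These sets appear in the $X_i$. Theorem 2.2 and Corollary 6.1 then show that $X_i$ is hamiltonian for large $i$, a contradiction.

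So $Y$ has one end. Hyperbolic tilings are nonamenable, so Theorem 2.6 shows that $Y$ is a Euclidean Archimedean tiling.

An automorphism of $Y$ is determined by its restriction to a ball of some fixed radius. By compactness, an isomorphism between sufficiently large balls of $Y$ agrees with an automorphism on a smaller ball of any prescribed radius. Since the plane is simply connected, an isomorphism between large balls of $Y$ and $X_i$ therefore continues uniquely to a covering $Y\to X_i$ (cf. [19]). Thus $X_i=Y/\Lambda_i$, where the minimum displacement of a nontrivial element of $\Lambda_i$ tends to infinity with $i$. The automorphisms of $X_i$ lift to the normalizer of $\Lambda_i$, so this normalizer is vertex-transitive.

For large $i$, the group $\Lambda_i$ contains no rotations or reflections. If it contained glide reflections, their axes would be parallel, widely spaced, and permuted by the normalizer. All vertices of $Y$ would then have the same distance from the union of these axes, which is impossible. So $\Lambda_i$ is a lattice of translations. Lemma 6.2 provides a hamiltonian cycle in $X_i$, and this contradiction completes the proof. ∎
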